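\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Short proofs of the weight identities for fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
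Kessar, Linckelmann, Lynd and Semeraro attached three integers $\bk$, $\bm$
and $\bm^*$ to a saturated fusion system with a compatible family of second
cohomology classes. They proved that $\bm^*=\bk$, and that Alperin's weight
conjecture implies $\bm=\bm^*$. We give short proofs of both theorems. The
first comes from a single pairing of chains, built from the normal closure of
a centraliser. The second comes from a similar pairing and a count of
commuting pairs of automorphisms. Neither proof uses models of constrained
fusion systems.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $p$ be a prime and $k$ an algebraically closed field of characteristic
$p$. We write $\ell(A)$ for the number of simple modules of a
finite-dimensional $k$-algebra $A$, up to isomorphism, and $z(A)$ for the
number of those which are projective. A \emph{weight} of a block $kGb$ of a
finite group $G$ is a pair $(P,V)$, where $P$ is a $p$-subgroup of $G$ and $V$
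is a projective simple $k(N_G(P)/P)$-module on which $\Br_P(b)$ acts as the
identity. Alperin's weight conjecture \cite{Alp}, or AWC, asserts that
$\ell(kGb)$ is always the number of conjugacy classes of weights of $kGb$. That
number can be read off from the fusion system $\F$ of the block and its family
$\alpha$ of K\"ulshammer--Puig classes: by \cite[Proposition~5.4]{Kes} it is
\[
\bw(\F,\alpha)=\sum_{Q\in\F^c/\F} z(k_\alpha\Out_\F(Q)).
\]

Kessar, Linckelmann, Lynd and Semeraro \cite{KLLS} study such counts when no
block is present. From now on $\F$ is any saturated fusion system on a finite
$p$-group $S$, and $\alpha=(\alpha_Q)_{Q\in\F^c}$ is any $\F$-compatible family
of classes $\alpha_Q\in H^2(\Out_\F(Q),k^\times)$; see
Section~\ref{s:families}. Here $\F^c$ is the set of $\F$-centric subgroups,
and $k_\alpha$ indicates a group algebra twisted by the appropriate
restriction of $\alpha_Q$. Our notation for fusion systems is that of
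\cite{AKO}, and a sum over $\Omega/G$ is a sum over orbit representatives.

Choose a set $[S/\F]$ of representatives $x$ for the $\F$-classes of elements
of $S$, with each $\langle x\rangle$ fully centralised. The first invariant of
\cite{KLLS} is
\[
\bk(\F,\alpha)=\sum_{x\in[S/\F]}\bw(C_\F(x),\alpha(x)),
\]
where $\alpha(x)$ is the restriction of $\alpha$ to $C_\F(x)$.

The other two are alternating sums. A \emph{normal chain} in a finite group is
a chain $\sigma=(1=X_0<\dots<X_m)$ of $p$-subgroups, all normal in $X_m$; its
length is $|\sigma|=m$. For $Q\in\F^c$, let $\N_Q$ be the set of normal chains
in $\Out_\F(Q)$. This group acts on $\N_Q$, on the set $\Irr(Q)$ of ordinary
irreducible characters, and on the set $Q^{\cl}$ of conjugacy classes $[x]$ of
$Q$. Writing $I(-)$ for stabilisers in $\Out_\F(Q)$, put
\begin{align*}
\bw_Q(\F,\alpha)&=\sum_{(\sigma,\mu)\in(\N_Q\times\Irr(Q))/\Out_\F(Q)}
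 (-1)^{|\sigma|}z(k_\alpha I(\sigma,\mu)),\\
\bw^*_Q(\F,\alpha)&=\sum_{(\sigma,[x])\in(\N_Q\times Q^{\cl})/\Out_\F(Q)}
 (-1)^{|\sigma|}z(k_\alpha I(\sigma,[x])),
\end{align*}
and
\[
\bm(\F,\alpha)=\sum_{Q\in\F^c/\F}\bw_Q(\F,\alpha),\qquad
\bm^*(\F,\alpha)=\sum_{Q\in\F^c/\F}\bw^*_Q(\F,\alpha).
\]
We give new proofs of the following main results of \cite{KLLS}.

\begin{Thm}[{\cite[Theorem~1.1]{KLLS}}]\label{t:one}
The equality $\bm^*(\F,\alpha)=\bk(\F,\alpha)$ holds for every saturated fusion
system $\F$ and every $\F$-compatible family $\alpha$.
\end{Thm}

\begin{Thm}[{\cite[Theorem~1.2]{KLLS}}]\label{t:two}
Assume AWC. For every saturated fusion system $\F$, every $\F$-compatible
family $\alpha$ and every $Q\in\F^c$, we have
$\bw_Q(\F,\alpha)=\bw^*_Q(\F,\alpha)$. Hence
$\bm(\F,\alpha)=\bm^*(\F,\alpha)$.
\end{Thm}

\begin{Cor}[{\cite[Corollary~1.3]{KLLS}}]\label{c:three}
Under AWC, the integers $\bm(\F,\alpha)$ and $\bk(\F,\alpha)$ always agree.
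\end{Cor}

For blocks these statements go back to Robinson \cite{Rob96,Rob04}. A proof of
AWC has recently been announced \cite{OAI}; we make no use of it.

The proof of Theorem~\ref{t:one} in \cite{KLLS} rewrites $\bm^*$ as a sum over
chains $Q_0<\dots<Q_m$ in $S$ with a marked element $x\in Q_0$. It then passes
through auxiliary sums over chains with $Q_m/Q_0$ elementary abelian, and
cancels terms by adding or removing $C_{Q_m}(x)\Phi(Q_m)$. To show that this
subgroup is centric when it matters, it uses normaliser subsystems, the model
theorem of \cite{BCGLO} and Thompson's $A\times B$ lemma. We keep the
rewriting and the idea of cancelling at the bottom of the chain, but we use the
\emph{normal closure} of $C_{Q_m}(x)$ in $Q_m$. This works on all chains at
once, so no auxiliary sums arise. Centricity is settled inside
$\Aut_\F(Q_m)$ by an elementary criterion, Lemma~\ref{l:centric}.

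For Theorem~\ref{t:two}, the main input in \cite{KLLS} is an identity of
Robinson, applied in a model of $N_\F(Q)$. It is proved in the appendix of that
paper from Brauer's second main theorem and a series of Clifford theoretic
reductions. (A second proof in \cite{KLLS} quotes Robinson's theorem for blocks
instead.) We obtain the identity directly for $\Aut_\F(Q)$, by writing both
sides as sums of fixed point numbers which agree term by term
(Proposition~\ref{p:dual}). As in \cite{KLLS}, AWC serves to exchange $z$ for
$\ell$. A second normal closure lets us do this without leaving the set of
normal chains.

The method of pairing chains is that of Kn\"orr and Robinson \cite{KR}, and
counts of commuting pairs appear in connection with AWC in work of Th\'evenaz
\cite{The}. No result of \cite{KLLS} is assumed here; the routine steps which
we share with that paper are identified and proved again.

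Sections~\ref{s:background} and~\ref{s:families} contain the facts we need on
fusion systems, coprime action and twisted group algebras.
Section~\ref{s:towards} introduces marked chains. The two theorems are proved,
independently of each other, in Sections~\ref{s:one} and~\ref{s:two}.

\section{Background material}\label{s:background}

Write $c_g$ for conjugation by $g$. Saturation enters through three standard
properties \cite[Proposition~I.2.5, Lemma~I.2.6(c)]{AKO}.
\begin{enumerate}
\item[(S1)] A fully normalised subgroup $Q$ is fully centralised, and
$\Aut_S(Q)$ is a Sylow $p$-subgroup of $\Aut_\F(Q)$.
\item[(S2)] An $\F$-isomorphism $\phi\colon Q\to Q'$ with $Q'$ fully
centralised extends in $\F$ to the group
$\{g\in N_S(Q)\mid \phi c_g\phi^{-1}\in\Aut_S(Q')\}$.
\item[(S3)] If $Q'$ is a fully normalised $\F$-conjugate of $Q$, then some
morphism $N_S(Q)\to S$ in $\F$ maps $Q$ onto $Q'$.
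\end{enumerate}
Recall that $Q$ is $\F$-centric if every $\F$-conjugate of $Q$ contains its
centraliser in $S$. For fully centralised $Q$, this just means
$C_S(Q)\leq Q$. Overgroups of centric subgroups are centric.

The ``only if'' part of the next lemma is well known
\cite[Proposition~A.8]{BLO}. Its converse is what replaces the model theorem.

\begin{Lem}\label{l:centric}
Let $R\in\F^c$, and let $N\unlhd R$ satisfy $C_R(N)\leq N$. Let $K$ be the group
of elements of $\Aut_\F(R)$ which restrict to the identity on $N$. Then $K$ is
a $p$-group acting trivially on $R/N$, and $N$ is $\F$-centric if and only if
$K\leq\Inn(R)$.
\end{Lem}

\begin{proof}
Let $\phi\in K$ and $r\in R$. The elements $r$ and $\phi(r)$ induce the same
automorphism of $N$, so $\phi(r)=rn$ with $n\in C_R(N)\leq N$. Then
$\phi^j(r)=rn^j$ for all $j\geq0$, and the first assertion follows. For the
second, we may replace the pair $(R,N)$ by its image under any morphism
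$R\to S$ in $\F$.

Suppose that $N$ is centric. By (S1) and Sylow's theorem we may assume that
$K\leq\Aut_S(R)$. Each element of $K$ is then induced by an element of
$C_S(N)\leq N$, so it is inner.

Suppose that $N$ is not centric. By (S3) we may assume that $N$ is fully
normalised, so that $C_S(N)/Z(N)\neq1$. The $p$-group $R$ fixes a nontrivial
element of this quotient. Thus there is $d\in C_S(N)\setminus N$ with
$[d,R]\leq Z(N)$. It normalises $R$, and $c_d\in K$. If $c_d$ were inner, then
$d\in RC_S(R)=R$, giving $d\in C_R(N)\leq N$, a contradiction.
\end{proof}

\begin{Lem}\label{l:fixed}
Let $g$ and $h$ be commuting automorphisms of a finite $p$-group $Q$, with $g$
of order prime to $p$. Then $\langle g,h\rangle$ has equally many fixed points
on $\Irr(Q)$ and on $Q^{\cl}$.
\end{Lem}

\begin{proof}
Put $C=C_Q(g)$. The Glauberman correspondence \cite[Theorem~13.1]{Isa} is a
bijection from the $g$-stable irreducible characters of $Q$ to $\Irr(C)$. It is
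determined by the action of $\langle g\rangle$ on $Q$, and so it commutes with
$h$. Intersection with $C$ is a bijection from the $g$-stable classes of $Q$ to
$C^{\cl}$ \cite[Corollary~13.10]{Isa}, and it too commutes with $h$. Finally,
$h$ has equally many fixed points on $\Irr(C)$ and on $C^{\cl}$ by Brauer's
permutation lemma \cite[Theorem~6.32]{Isa}.
\end{proof}

\section{Compatible families and twisted group algebras}\label{s:families}

\begin{Lem}\label{l:twisted}
Let $P$ be a normal $p$-subgroup of a finite group $H$.
\begin{enumerate}
\item Inflation $H^2(H/P,k^\times)\to H^2(H,k^\times)$ is an isomorphism.
\item If $\beta$ denotes a class and also its inflation, then
$\ell(k_\beta H)=\ell(k_\beta(H/P))$. If $P\neq1$, then $z(k_\beta H)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
As $k^\times$ is uniquely $p$-divisible, $H^n(P,k^\times)=0$ for $n>0$, and (1)
follows from the inflation-restriction sequence. For (2), use a normalised
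cocycle inflated from $H/P$. Then $kP$ is a subalgebra of $k_\beta H$, and its
augmentation ideal generates a nilpotent ideal with quotient $k_\beta(H/P)$.
So $P$ acts trivially on every simple module, whereas every projective module
is free over $kP$.
\end{proof}

We identify classes by means of (1) throughout. In particular, if $R\in\F^c$
and $B$ is a normal $p$-subgroup of $A\leq\Aut_\F(R)$, then $\alpha_R$ defines
a twisted group algebra $k_\alpha(A/B)$.

Compatibility is defined in \cite[Definition~4.1]{KLLS} as membership of a
limit over chains of centric subgroups. We need only two of the conditions
which this imposes.
\begin{enumerate}
\item[(C1)] An $\F$-isomorphism $Q\to Q'$ of centric subgroups carries
$\alpha_Q$ to $\alpha_{Q'}$.
\item[(C2)] If $Q\unlhd R$ are centric, then $\alpha_Q$ and $\alpha_R$ pull
back to the same class on the stabiliser of $Q$ in $\Aut_\F(R)$.
\end{enumerate}
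By (C1), our sums over $\F$-classes do not depend on the representatives
chosen.

The next statement combines \cite[Lemmas~3.3 and~5.7]{KLLS}.

\begin{Lem}\label{l:k}
We have
\[
\bk(\F,\alpha)=\sum_{(R,x)} z(k_\alpha C_{\Out_\F(R)}(x)),
\]
summed over the $\F$-classes of pairs with $R\in\F^c$ and $x\in Z(R)$.
\end{Lem}

\begin{proof}
Let $x\in[S/\F]$. For each $\F$-conjugate $y$ of $x$, property (S2) gives a
morphism $\psi_y\colon C_S(y)\to C_S(x)$ in $\F$ with $\psi_y(y)=x$. So the
index set may be taken to consist of the pairs $(R,x)$ with $x\in[S/\F]$ and
with $R$ running over the $C_\F(x)$-classes of $\F$-centric subgroups of
$C_S(x)$. For such a pair, $C_{\Out_\F(R)}(x)=\Out_{C_\F(x)}(R)$, and
$\alpha(x)_R$ is by definition the restriction of $\alpha_R$ to this group.

It remains to see that $R\leq C_S(x)$ is $\F$-centric if it is
$C_\F(x)$-centric, the converse being clear. Such an $R$ contains $x$. Given
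$\phi\colon R\to S$ in $\F$, put $y=\phi(x)$. Then $\psi_y\phi$ is a morphism
in $C_\F(x)$, so
\[
\psi_y(C_S(\phi(R)))\leq C_{C_S(x)}(\psi_y\phi(R))\leq\psi_y\phi(R).
\]
Hence $C_S(\phi(R))\leq\phi(R)$.
\end{proof}

We use AWC only through the following familiar consequence; compare
\cite[Proposition~4.9]{KLLS}.

\begin{Lem}\label{l:awc}
Assume AWC. For a finite group $H$ and $\beta\in H^2(H,k^\times)$, we have
\[
\ell(k_\beta H)=\sum_P z(k_\beta(N_H(P)/P)),
\]
summed over the conjugacy classes of $p$-subgroups $P$ of $H$.
\end{Lem}

\begin{proof}
Represent $\beta$ by a cocycle with values in a finite subgroup $Z$ of
$k^\times$, which is a $p'$-group. Let $\widetilde H$ be the resulting central
extension of $H$ by $Z$, so that $k_\beta H\cong k\widetilde He$ for a primitive
idempotent $e$ of $kZ$. The preimage of a $p$-subgroup $P\leq H$ is
$Z\times\widetilde P$ for a unique $p$-subgroup $\widetilde P$. The map
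$P\mapsto\widetilde P$ is a bijection on $p$-subgroups which respects
conjugacy, and
$k(N_{\widetilde H}(\widetilde P)/\widetilde P)e\cong k_\beta(N_H(P)/P)$.
Since $\Br_{\widetilde P}(e)=e$, a weight $(\widetilde P,V)$ belongs to a block
of $k\widetilde He$ exactly when $eV=V$. Now add up AWC over these blocks.
\end{proof}

\section{Towards Theorem \ref{t:one}}\label{s:towards}

A \emph{marked chain} $(\tau,x)$ consists of a chain
\[
\tau=(Q=Q_0<Q_1<\dots<Q_m=R)
\]
of $\F$-centric subgroups, all normal in $R$, and an element $x\in Q$. We put
$|\tau|=m$ and keep the letters $Q$ and $R$ for the ends of $\tau$. An
isomorphism of marked chains is an $\F$-isomorphism between their top terms
which matches the chains and the marked elements. Let
$A=A(\tau,x)\leq\Aut_\F(R)$ be the automorphism group of $(\tau,x)$. It has the
normal $p$-subgroup
\[
B=B(\tau,x)=\Aut_{C_Q(x)}(R).
\]
The following reformulation is essentially \cite[Proposition~5.1]{KLLS}.

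\begin{Lem}\label{l:rewrite}
Summing over isomorphism classes of marked chains, we have
\begin{equation}\label{e:marked}
\bm^*(\F,\alpha)=\sum_{(\tau,x)}(-1)^{|\tau|}
 z\bigl(k_\alpha(A(\tau,x)/B(\tau,x))\bigr).
\end{equation}
\end{Lem}

\begin{proof}
Choose fully normalised representatives for $\F^c/\F$. By (S3), each
isomorphism class contains a marked chain starting at one of them, and this
representative $Q$ is unique. We show that the classes belonging to $Q$
contribute $\bw^*_Q(\F,\alpha)$.

As $N_S(Q)/Q\cong\Out_S(Q)$, the map
$\tau\mapsto\overline\tau=(\Out_{Q_i}(Q))_i$ identifies the chains starting at
$Q$ with the members of $\N_Q$ lying in $\Out_S(Q)$. By (S1) and Sylow's
theorem, these meet every $\Out_\F(Q)$-orbit on $\N_Q$.

We claim that an element of $\Out_\F(Q)$ takes $(\overline\tau,[x])$ to
$(\overline{\tau'},[x'])$ if and only if it is induced by an isomorphism
$(\tau,x)\to(\tau',x')$. Sufficiency is clear. For necessity, represent the
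element by $\phi\in\Aut_\F(Q)$ with $\phi(x)=x'$. By (S2), $\phi$ extends to
$\psi\colon R\to N_S(Q)$ in $\F$. The group $\Out_{\psi(Q_i)}(Q)$ is the
$\phi$-conjugate of $\Out_{Q_i}(Q)$, which is $\Out_{Q_i'}(Q)$. So
$\psi(Q_i)=Q'_i$ for all $i$, as claimed.

Thus the classes of marked chains starting at $Q$ correspond to the orbits on
$\N_Q\times Q^{\cl}$, and restriction $A\to I(\overline\tau,[x])$ is onto. Its
kernel contains $B$. Conversely, an element $\psi$ of the kernel agrees on $Q$
with $c_u$ for some $u\in C_Q(x)$. By Lemma~\ref{l:centric} with $N=Q$, the
automorphism $c_u^{-1}\psi$ of $R$ is inner, and so it is induced by an element
of $C_R(Q)=Z(Q)$. Hence $\psi\in B$. We obtain
$A/B\cong I(\overline\tau,[x])$, and this isomorphism matches $\alpha_R$ with
$\alpha_Q$ by (C2) and Lemma~\ref{l:twisted}(1).
\end{proof}

\section{Proof of Theorem \ref{t:one}}\label{s:one}

Call a marked chain \emph{relevant} if $O_p(A)=B$. By
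Lemma~\ref{l:twisted}(2), all other marked chains contribute zero to
\eqref{e:marked}.

\begin{Lem}\label{l:relevant}
A marked chain $(\tau,x)$ is relevant if and only if
\begin{equation}\label{e:relevant}
C_R(x)\leq Q\qquad\text{and}\qquad O_p(A)\leq\Inn(R).
\end{equation}
In that case the normal closure $N$ of $C_R(x)$ in $R$ is an $\F$-centric
subgroup of $Q$.
\end{Lem}

\begin{proof}
Since every $Q_i$ is normal in $R$, we have
\[
B\leq\Aut_{C_R(x)}(R)=A\cap\Inn(R)\leq O_p(A).
\]
As $Z(R)\leq Z(Q)\leq C_Q(x)$, the two conditions in \eqref{e:relevant} say
precisely that these two inclusions are equalities.

Assume that they hold. Then $N\leq Q$ because $Q\unlhd R$, and
$C_R(N)\leq C_R(x)\leq N$ because $x\in N$. Consider the $p$-group $K$ of
Lemma~\ref{l:centric}. It fixes $x$ and acts trivially on $R/N$, so it
stabilises every $Q_i$; that is, $K\leq A$. Moreover $A$ stabilises $N$, and
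therefore normalises $K$. Hence $K\leq O_p(A)\leq\Inn(R)$, and $N$ is centric
by Lemma~\ref{l:centric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
Let $(\tau,x)$ be relevant with $x\notin Z(R)$, and let $N$ be as in
Lemma~\ref{l:relevant}. The subgroup $C_R(x)$ lies in a maximal subgroup of
$R$, which is normal, so $N<R$. Define
\[
\tau'=\begin{cases}
(N<Q_0<\dots<Q_m)&\text{if } N<Q_0,\\
(Q_1<\dots<Q_m)&\text{if } N=Q_0.
\end{cases}
\]
Then $(\tau',x)$ is a marked chain with the same top term $R$, and its bottom
term contains $C_R(x)$. Every automorphism of $R$ fixing $x$ stabilises $N$, so
$A(\tau',x)=A(\tau,x)$. By Lemma~\ref{l:relevant}, $(\tau',x)$ is relevant, and
hence $B(\tau',x)=O_p(A)=B(\tau,x)$. Since $N$ depends only on $R$ and $x$, we
have $\tau''=\tau$, and the construction respects isomorphisms. It changes the
length by one, so the terms of \eqref{e:marked} with $x\notin Z(R)$ cancel in
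pairs.

If $(\tau,x)$ is relevant with $x\in Z(R)$, then \eqref{e:relevant} forces
$\tau=(R)$. We may therefore restrict \eqref{e:marked} to the marked chains
$((R),x)$ with $x\in Z(R)$, relevant or not. For these,
$A/B=C_{\Out_\F(R)}(x)$, and the sum is $\bk(\F,\alpha)$ by Lemma~\ref{l:k}.
\end{proof}

\section{Proof of Theorem \ref{t:two}}\label{s:two}

Let $G$ be a finite group and $\beta\in H^2(G,k^\times)$. We denote stabilisers
in $G$ by subscripts. For a finite $G$-set $\Omega$, put
\[
L(\Omega)=\sum_{\omega\in\Omega/G}\ell(k_\beta G_\omega).
\]
The following is a form of Robinson's identity; see \cite[Lemma~7.1]{KLLS} and
the discussion preceding \cite[Theorem~1.2]{Rob96}.

\begin{Prop}\label{p:dual}
If $G$ acts by automorphisms on a finite $p$-group $Q$, then
\[
L(\Lambda\times\Irr(Q))=L(\Lambda\times Q^{\cl})
\]
for every finite $G$-set $\Lambda$.
\end{Prop}

\begin{proof}
Fix a cocycle representing $\beta$, and for commuting $g,h\in G$ put
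$\varepsilon(g,h)=\beta(g,h)/\beta(h,g)$. This is the commutator of the
corresponding basis elements of $k_\beta G$, so $\varepsilon(g,-)$ is a
homomorphism $C_G(g)\to k^\times$. We regard its values as complex numbers,
through a fixed embedding of the roots of unity of $k$ in $\mathbb C^\times$.

For $H\leq G$, the number $\ell(k_\beta H)$ is the number of $H$-classes of
$p'$-elements $g\in H$ for which $\varepsilon(g,-)$ is trivial on $C_H(g)$.
This is the classical twisted version of Brauer's count of simple modules
(\cite{AOT}; see also \cite[Theorem~1]{Rey}). By orthogonality,
\[
|H|\,\ell(k_\beta H)=\sum_{(g,h)}\varepsilon(g,h),
\]
summed over the commuting pairs in $H$ with $g$ of order prime to $p$. For any
finite $G$-set $\Omega$ we deduce that
\[
|G|\,L(\Omega)=\sum_{\omega\in\Omega}|G_\omega|\,\ell(k_\beta G_\omega)
=\sum_{(g,h)}\varepsilon(g,h)\,\bigl|\Omega^{\langle g,h\rangle}\bigr|,
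\]
now summed over all such pairs in $G$. By Lemma~\ref{l:fixed}, each term on the
right is the same for $\Omega=\Lambda\times\Irr(Q)$ as for
$\Omega=\Lambda\times Q^{\cl}$.
\end{proof}

The next lemma plays the part of \cite[Lemma~7.3]{KLLS}. Let $\N$ be the set of
normal chains in $G$, and $\N_m$ the set of those of length $m$.

\begin{Lem}\label{l:exchange}
Assume AWC. For every finite $G$-set $\Omega$,
\[
\sum_{(\sigma,\omega)\in(\N\times\Omega)/G}(-1)^{|\sigma|}
 z(k_\beta G_{\sigma,\omega})
=\sum_{m\geq0}(-1)^mL(\N_m\times\Omega).
\]
\end{Lem}

\begin{proof}
By Lemma~\ref{l:awc}, the right side equals
\[
\sum_{(\sigma,\omega,P)}(-1)^{|\sigma|}
 z\bigl(k_\beta(G_{\sigma,\omega,P}/P)\bigr),
\]
summed over the $G$-orbits of triples in which $P$ is a $p$-subgroup of
$G_{\sigma,\omega}$. The triples with $P=1$ give the left side. We pair off the
others.

Let $P\neq1$ and $\sigma=(1=X_0<\dots<X_m)$. Every $X_j$ is normal in the
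$p$-group $T=X_mP$. Let $X_i$ be the largest term not containing $P$, and let
$Y$ be the normal closure of $X_iP$ in $T$. Then $X_i<Y$, and $Y\leq X_{i+1}$
if $i<m$. Form $\sigma'$ by deleting $Y$ from $\sigma$ if it occurs there, and
by inserting it otherwise. All terms of $\sigma'$ are normal in $T$, so
$\sigma'$ is a $P$-stable normal chain.

Passing to $\sigma'$ does not change $X_i$. Nor does it change $T$. This is
clear unless the top term is deleted. In that case $Y=X_m=T$, and then $X_iP=T$,
because a proper subgroup of a $p$-group has proper normal closure. Hence
$\sigma''=\sigma$. The involution
$(\sigma,\omega,P)\mapsto(\sigma',\omega,P)$ is $G$-equivariant, so it preserves
stabilisers, and it reverses the sign of each term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Fix $Q\in\F^c$, and apply Lemma~\ref{l:exchange} with $G=\Out_\F(Q)$ and
$\beta=\alpha_Q$. It gives
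\[
\bw_Q(\F,\alpha)-\bw^*_Q(\F,\alpha)
=\sum_{m\geq0}(-1)^m\bigl(L(\N_m\times\Irr(Q))-L(\N_m\times Q^{\cl})\bigr).
\]
By Lemma~\ref{l:twisted}(2), the values of $L$ are unchanged if these sets are
regarded as $\Aut_\F(Q)$-sets. Proposition~\ref{p:dual}, applied to
$\Aut_\F(Q)$, now shows that every summand is zero.
\end{proof}

Corollary~\ref{c:three} follows by combining the two theorems.

\begin{thebibliography}{99}

\bibitem{Alp} J.~L. Alperin, \emph{Weights for finite groups}, The Arcata
Conference on Representations of Finite Groups, Proc. Sympos. Pure Math.
\textbf{47}, Amer. Math. Soc., 1987, 369--379.

\bibitem{AOT} K. Asano, M. Osima and M. Takahasi, \emph{\"Uber die Darstellung
von Gruppen durch Kollineationen im K\"orper der Charakteristik $p$}, Proc.
Phys.-Math. Soc. Japan (3) \textbf{19} (1937), 199--209.

\bibitem{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems in
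algebra and topology}, London Math. Soc. Lecture Note Ser. \textbf{391},
Cambridge University Press, 2011.

\bibitem{BCGLO} C. Broto, N. Castellana, J. Grodal, R. Levi and B. Oliver,
\emph{Subgroup families controlling $p$-local finite groups}, Proc. London
Math. Soc. (3) \textbf{91} (2005), 325--354.

\bibitem{BLO} C. Broto, R. Levi and B. Oliver, \emph{The homotopy theory of
fusion systems}, J. Amer. Math. Soc. \textbf{16} (2003), 779--856.

\bibitem{Isa} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic
Press, 1976.

\bibitem{Kes} R. Kessar, \emph{Introduction to block theory}, Group
representation theory, EPFL Press, 2007, 47--77.

\bibitem{KLLS} R. Kessar, M. Linckelmann, J. Lynd and J. Semeraro,
\emph{Weight conjectures for fusion systems}, Adv. Math. \textbf{357} (2019),
106825. Statement numbers refer to arXiv:1810.01453.

\bibitem{KR} R. Kn\"orr and G.~R. Robinson, \emph{Some remarks on a conjecture
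of Alperin}, J. London Math. Soc. (2) \textbf{39} (1989), 48--60.

\bibitem{OAI} OpenAI, \emph{The blockwise Alperin weight conjecture}, preprint,
September 2026, \url{https://github.com/openai/math}.

\bibitem{Rey} W.~F. Reynolds, \emph{Twisted group algebras over arbitrary
fields}, Illinois J. Math. \textbf{15} (1971), 91--103.

\bibitem{Rob96} G.~R. Robinson, \emph{Local structure, vertices and Alperin's
conjecture}, Proc. London Math. Soc. (3) \textbf{72} (1996), 312--330.

\bibitem{Rob04} G.~R. Robinson, \emph{Weight conjectures for ordinary
characters}, J. Algebra \textbf{276} (2004), 761--775.

\bibitem{The} J. Th\'evenaz, \emph{Equivariant $K$-theory and Alperin's
conjecture}, J. Pure Appl. Algebra \textbf{85} (1993), 185--202.

\end{thebibliography}

\end{document}
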